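\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\m}{\mathbf m}
\newcommand{\w}{\mathbf w}
\newcommand{\e}{\mathbf e}
\newcommand{\n}{\mathbf n}
\newcommand{\one}{\mathbf 1}
\newcommand{\E}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\pv}{\operatorname{p.v.}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{\bf Uniqueness and two-dimensional minimality of edge domain walls in ultrathin ferromagnetic films}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the transition layer at a straight edge of an ultrathin ferromagnetic film whose in-plane easy axis makes an angle $\beta\in(0,\pi/2]$ with the edge. Lund, Muratov and Slastikov obtained such layers as minimizers of a renormalized one-dimensional energy. For every $\beta$ and every strength $\nu>0$ of the stray field, we prove that the minimizer is unique, up to a reflection when $\beta=\pi/2$. It is smooth, strictly monotone and free of winding, and we find its exact decay. We then ask whether it minimizes the two-dimensional energy. It does if $\sin^2\beta\,\ln(1+\nu)$ is below a universal constant. It does not if this quantity is above another universal constant, because needle-shaped reversed domains then lower the energy. Finally, the wall is linearly stable for all $\nu$ if and only if $\beta\le\pi/4$.
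\end{abstract}

\section{Introduction}

In an ultrathin soft ferromagnet the stray field keeps the magnetization in the film plane and makes it tangent to the lateral boundary \cite{HS}. If the easy axis is not parallel to the boundary, the magnetization has to turn in a layer along the edge, called an {\em edge domain wall}. This layer carries a net magnetic charge, which distinguishes it from the usual $180^\circ$ N\'eel wall.

Much is known about N\'eel walls. The one-dimensional profile is unique and monotone, and its tails are understood \cite{Mel,CMO,CM,MY}. In soft films it is asymptotically optimal among two-dimensional configurations \cite{DKO,IO}. On the other hand, the stray field can stabilize walls with winding \cite{IM}, and charged walls in the interior of a film may prefer a zigzag shape \cite{KS}.

Edge domain walls in uniaxial films were analyzed by Lund, Muratov and Slastikov \cite{LMS}. The problem has two parameters: the angle $\beta$ between the edge and the easy axis, and the stray field strength $\nu$. They proved existence and $C^2$ regularity of one-dimensional minimizers. They also proved uniqueness for small $\beta$, and excluded winding when $\beta$ is small or when $\beta<\pi/2$ and $\nu$ is small. They left open uniqueness, monotonicity, absence of winding and the rate of decay in general, and asked whether the profiles minimize the two-dimensional energy. The same authors later proved that minimizers are one-dimensional in exchange-biased strips \cite{LMS2}. As they point out, that proof depends on the form of the bias energy and does not cover uniaxial anisotropy. We know of no later progress on these questions.

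In this paper we answer the one-dimensional questions for all $\beta$ and $\nu$. We also show that the answer to the two-dimensional question depends on the size of $\sin^2\beta\,\ln(1+\nu)$. Here is the heuristic reason. For large $\nu$, reversed domains near the edge spread the wall's charge over a wider region and save an energy of order $\nu\sin^2\beta$ per unit length. The N\'eel walls that bound these domains cost an energy of order $\nu/\ln\nu$.

Several of our tools are borrowed. Uniqueness rests on the convexity of kinetic energies with respect to the density; see \cite{BBL} and \cite[Theorems 7.8 and 7.13]{LL}. Writing an energy difference as a quadratic form containing the Lagrange multiplier is a known device; see, e.g., \cite{INSZ}. Our lower bound for the cost of a N\'eel wall is a local version of the flow line and logarithmic duality argument of DeSimone, Kn\"upfer and Otto \cite{DKO} and Ignat and Otto \cite{IO}. The logarithmic wall profile in our construction is the standard one from that literature.

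Section~\ref{s:model} introduces the energies, and section~\ref{s:res} states the results. Sections~\ref{s:uniq}--\ref{s:lin} contain the proofs. Section~\ref{s:disc} lists what remains open.

\section{Model}\label{s:model}

We use the thin film model of \cite{LMS}, in coordinates in which the film is the half-plane $\{x>0\}$ and $y$ runs along the edge. Throughout,
\[
\beta\in(0,\pi/2],\qquad \nu>0,\qquad s=\sin\beta,\qquad c=\cos\beta,\qquad \ell=1+\nu .
\]
The easy axis is $\e=(s,c)$, and $(a_1,a_2)^\perp=(a_2,-a_1)$. The magnetization $\m$ has unit length and equals $(0,1)$ on the edge. We extend it by this value to $x<0$. Its energy is formally
\begin{equation}\label{E0}
\frac12\int_{\{x>0\}}\big(|\nabla\m|^2+(\e^\perp\cdot\m)^2\big)+\frac{\nu}{8\pi}\iint\frac{\nabla\cdot\m(\mathbf r)\,\nabla\cdot\m(\mathbf r')}{|\mathbf r-\mathbf r'|}\,d\mathbf r\,d\mathbf r' .
\end{equation}

A one-dimensional profile is described by its angle $\theta(x)$ with the easy axis. We always write
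\[
\varphi=\beta-\theta,\qquad \m=(u,v)=(\sin\varphi,\cos\varphi),
\]
so that $\sin\theta=sv-cu$, and $\varphi=u=0$ for $x\le0$. Fix a smooth nonincreasing $\eta_\beta$ equal to $\beta$ for $x\le0$ and to $0$ for $x\ge1$, and let $u_\eta=\sin(\beta-\eta_\beta)$. The renormalized energy per unit length is
\begin{gather}
E_\beta(\theta)=\int_0^\infty\Big(\frac12|\theta'|^2+\frac12\sin^2\theta+\frac{\nu}{4\pi}\,\frac{u^2-u_\eta^2}{x}\Big)dx+\frac{\nu}{8\pi}\big(J(u)-J(u_\eta)\big),\label{Eb}\\
J(u)=\int_0^\infty\!\!\int_0^\infty\frac{(u(x)-u(t))^2}{(x-t)^2}\,dx\,dt.\notag
\end{gather}
It is defined on the class $\mathcal A$ of locally absolutely continuous $\theta$ on $[0,\infty)$ with $\theta(0)=\beta$ and $\theta'\in L^2(\R^+)$.

We use the following facts from \cite[Theorems 1 and 2 and their proofs]{LMS}. Minimizers of $E_\beta$ over $\mathcal A$ exist. Each of them lies in $C^2(\R^+)\cap C^1(\overline{\R^+})$, has $\sin\theta\in H^1(\R^+)$ and $|\theta'(0)|=s$, and solves
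\begin{equation}\label{EL}
\theta''=\sin\theta\cos\theta-h\cos\varphi\quad\text{in }\R^+,\qquad h:=\frac\nu2\Lambda u .
\end{equation}
Here $\Lambda$ is the square root of minus the Laplacian:
\begin{equation}\label{Lam}
\Lambda u(x)=\frac1\pi\pv\!\int_\R\frac{u(x)-u(t)}{(x-t)^2}\,dt=\frac1\pi\pv\!\int_0^\infty\frac{u'(t)}{x-t}\,dt .
\end{equation}
Since $\Lambda u$ is the Hilbert transform of $u'$, we have $h,\theta''\in L^2(\R^+)$.

As in \cite{LMS2,KS}, we pose the two-dimensional problem periodically in $y$. For $p>0$ let $\Sigma=\R\times(\R/p\mathbb Z)$ and $\Omega=\Sigma\cap\{x>0\}$. We write $\|f\|$ for the norm in $L^2(\Sigma)$ and $\|f\|_{\pm1/2}=\|\Lambda^{\pm1/2}f\|$. Let $\theta_*$ be the minimizer from Theorem~\ref{t:uniq} below, with magnetization $\m_*$ and field $h_*$. The admissible class
\[
\mathcal A_p=\{\m=\m_*+\w:\ \w\in H^1_0(\Omega;\R^2),\ |\m|=1\}
\]
prescribes the edge value $(0,1)$ and the bulk state $\e$. We extend $\w=(w_1,w_2)$ by zero to $x<0$. Expanding \eqref{E0} about $\m_*$ gives the excess energy per period,
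\begin{equation}\label{E2}
\E(\m)=\frac12\int_\Omega\Big(|\nabla\m|^2-|\nabla\m_*|^2+(\e^\perp\cdot\m)^2-(\e^\perp\cdot\m_*)^2+2h_*w_1\Big)+\frac\nu4\|\nabla\cdot\w\|_{-1/2}^2 .
\end{equation}
It is finite on $\mathcal A_p$. If $\m$ depends only on $x$, it equals $p(E_\beta(\theta)-E_\beta(\theta_*))$.

Unless stated otherwise, $C$ and the constants implicit in $\lesssim$ are universal. In particular, they do not depend on $\beta$, $\nu$ or $p$.

\section{Statement of results}\label{s:res}

Our first result identifies the one-dimensional minimizers.

\begin{theorem}\label{t:uniq}
For every $\beta\in(0,\pi/2]$ and $\nu>0$ there is a minimizer $\theta_*\in C^\infty(\R^+)$ of $E_\beta$ over $\mathcal A$ with $\theta_*'<0$ on $[0,\infty)$ and $\theta_*(+\infty)=0$. If $\beta<\pi/2$, it is the only minimizer. If $\beta=\pi/2$, the minimizers are exactly $\theta_*$ and $\pi-\theta_*$.
\end{theorem}

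The simulations in \cite{LMS} showed $1/x$ tails for $\beta<\pi/2$ and exponential tails for $\beta=\pi/2$. The next theorem confirms this and gives the leading terms.

\begin{theorem}\label{t:decay}
For all $\beta\in(0,\pi/2]$, $\nu>0$ and $x>0$,
\begin{equation}\label{decay}
\Big|\theta_*(x)-\frac{\nu\sin2\beta}{4\pi x}\Big|\le C\beta\Big(\frac{1+\nu}{x}\Big)^{3/2}.
\end{equation}
If $\beta=\pi/2$, then $x^{-\nu/(4\pi)}e^{x}\theta_*(x)$ has a finite positive limit as $x\to\infty$.
\end{theorem}

Our main result concerns two-dimensional minimality.

\begin{theorem}\label{t:2d}
Let $\kappa=\sin^2\beta\,\ln(1+\nu)$. There are universal constants $0<\kappa_0<\kappa_1$ with the following properties.
\begin{enumerate}
\item[(i)] If $\kappa\le\kappa_0$, then for every $p>0$ and every $\m\in\mathcal A_p$,
\[
\E(\m)\ge C^{-1}\|\nabla(\m-\m_*)\|^2 .
\]
In particular, $\m_*$ is the unique minimizer of $\E$ over $\mathcal A_p$.
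\item[(ii)] If $\kappa\ge\kappa_1$, there are $p\in[\nu/s,\sqrt2\,\nu/s]$ and $\m\in\mathcal A_p$ with $\E(\m)<0$.
\end{enumerate}
\end{theorem}

Thus, at every angle, the wall is a two-dimensional minimizer for small $\nu$ and fails to be one for large $\nu$. The change takes place when $\ln(1+\nu)$ is comparable to $\beta^{-2}$.

Linear stability obeys a different law. For $\psi\in C_c^\infty(\Omega)$, let $\delta^2\E(\psi)$ be the second derivative at $t=0$ of $\E\big(\sin(\varphi_*+t\psi),\cos(\varphi_*+t\psi)\big)$.

\begin{theorem}\label{t:lin}
If $\beta\le\pi/4$, then $\delta^2\E(\psi)>0$ for all $\nu>0$, $p>0$ and $\psi\ne0$. If $\beta>\pi/4$ and $\nu$ is large enough depending on $\beta$, then $\delta^2\E(\psi)<0$ for some $p$ and $\psi$.
\end{theorem}

\section{Proof of Theorem \ref{t:uniq}}\label{s:uniq}

We regard $E_\beta$ as a functional of $\varphi$.

\medskip\noindent{\em Step 1: folding.} For an admissible $\varphi$ let
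\[
\hat\varphi=\min\{\operatorname{dist}(\varphi,\pi\mathbb Z),\beta\}.
\]
Passing to $\operatorname{dist}(\varphi,\pi\mathbb Z)$ replaces $(u,v)$ by $(|u|,|v|)$. This preserves $|\varphi'|$ and $u^2$, and increases neither $J(u)$ nor $(sv-cu)^2$. Truncation at $\beta$ increases none of these four quantities. Hence $\hat\varphi$ is a minimizer whenever $\varphi$ is.

\medskip\noindent{\em Step 2: uniqueness among $[0,\beta]$-valued minimizers.} Let $\varphi_0,\varphi_1$ be two such minimizers. Both tend to $\beta$ at infinity. Put $\mathbf U=(u_0,u_1)$ and $\mathbf V=(v_0,v_1)$, and define $\varphi\in[0,\beta]$ by $u=|\mathbf U|/\sqrt2$ and $v=|\mathbf V|/\sqrt2$. Then $u^2$ and $v^2$ are the averages of the $u_j^2$ and of the $v_j^2$. Moreover,
\[
|\varphi'|^2\le\tfrac12(|\mathbf U'|^2+|\mathbf V'|^2),\qquad uv\ge\tfrac12\mathbf U\cdot\mathbf V,\qquad (u(x)-u(t))^2\le\tfrac12|\mathbf U(x)-\mathbf U(t)|^2 .
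\]
Since $\sin^2\theta=s^2v^2+c^2u^2-2sc\,uv$, each term of \eqref{Eb} is at most the average of the corresponding terms for $\varphi_0$ and $\varphi_1$.

By minimality, the third inequality must be an equality for all $x,t>0$. So $\mathbf U(x)$ and $\mathbf U(t)$ are parallel. Letting $t\to\infty$, so that $\mathbf U(t)\to(s,s)$, gives $u_0=u_1$. We denote the unique $[0,\beta]$-valued minimizer by $\varphi_*$.

\medskip\noindent{\em Step 3: monotonicity.} Let $\mathcal C_a$ be the set of continuous $\varphi:\R\to[0,\beta]$ that vanish on $(-\infty,a]$ and satisfy $\varphi-\beta\in H^1(a,\infty)$. For $\varphi_0,\varphi_1\in\bigcup_a\mathcal C_a$ set
\[
\Delta(\varphi_0,\varphi_1)=\frac12\int_\R\big(|\varphi_1'|^2-|\varphi_0'|^2+\sin^2\theta_1-\sin^2\theta_0\big)+\frac\nu4\int_\R(u_1-u_0)\Lambda(u_1+u_0).
\]
This expression is translation invariant, and on $\mathcal C_0$ it equals $E_\beta(\theta_1)-E_\beta(\theta_0)$.

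For $t>0$ let $\varphi^t=\varphi_*(\cdot+t)$. Then $\min\{\varphi_*,\varphi^t\}\in\mathcal C_0$ and $\max\{\varphi_*,\varphi^t\}\in\mathcal C_{-t}$. Hence both terms on the left of
\[
\Delta(\varphi_*,\min\{\varphi_*,\varphi^t\})+\Delta(\varphi^t,\max\{\varphi_*,\varphi^t\})=\frac\nu2\int_\R f_+\Lambda f_-,\qquad f=u_*-\sin\varphi^t,
\]
are nonnegative. The right side is nonpositive, because $f_\pm\ge0$ and $f_+f_-=0$. So $\min\{\varphi_*,\varphi^t\}$ is a minimizer, and Step 2 gives $\varphi_*\le\varphi^t$.

\medskip\noindent{\em Step 4: smoothness and strict monotonicity.} Suppose $\varphi_*\in H^k_{loc}(\R^+)$ with $k\ge2$. Split $u_*$ with a cutoff equal to one near a given point of $\R^+$. The localized part is in $H^k(\R)$, and by \eqref{Lam} the rest contributes a smooth function to $\Lambda u_*$ near that point. Hence $h_*\in H^{k-1}_{loc}$, and \eqref{EL} gives $\varphi_*\in H^{k+1}_{loc}$. So $\varphi_*$ is smooth in $\R^+$.

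We know that $\varphi_*'(0)=s$. If $\varphi_*'(x_0)=0$ for some $x_0>0$, then $x_0$ is a minimum point of $\varphi_*'$. Differentiating \eqref{EL} gives
\[
0\le\varphi_*'''(x_0)=-\frac{\nu}{2\pi}\cos\varphi_*(x_0)\int_0^\infty\frac{u_*'(t)}{(x_0-t)^2}\,dt .
\]
This forces $\varphi_*(x_0)=\beta=\pi/2$. But then \eqref{EL} reads $\varphi_*''=(h_*-\sin\varphi_*)\cos\varphi_*$, and uniqueness for this ODE gives $\varphi_*\equiv\pi/2$, which is false. Thus $\varphi_*'>0$ and $0<\varphi_*<\beta$ in $\R^+$.

\medskip\noindent{\em Step 5: all minimizers.} Any minimizer $\varphi$ has $\hat\varphi=\varphi_*$. So $\operatorname{dist}(\varphi,\pi\mathbb Z)=\varphi_*\in(0,\pi/2)$ in $\R^+$, and by continuity $\varphi=\pm\varphi_*$. If $\beta<\pi/2$, the profile $-\varphi_*$ has infinite energy, since $\sin^2(\beta+\varphi_*)\to\sin^22\beta>0$. If $\beta=\pi/2$, it has the same energy as $\varphi_*$. \qed

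\medskip
From now on $\theta,\varphi,u,v,h$ always refer to $\theta_*$.

\section{Proof of Theorem \ref{t:decay}}

We start with a first integral of \eqref{EL}.

\begin{lemma}\label{l:first}
We have $0<\varphi'\le\sin\theta$ and $\int_0^\infty|\varphi'|^2\le s^2$. Moreover,
\begin{equation}\label{poho}
\int_0^\infty(\sin^2\theta-|\varphi'|^2)=\frac{\nu s^2}{2\pi},\qquad \sin^2\theta(x)\le\frac{s^2\ell}{x},\qquad u^2(x)\le\frac{2\pi s^2x}{\nu}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{EL}, $(|\varphi'|^2-\sin^2\theta)'=2hu'$. We integrate over $(x,\infty)$ and use the antisymmetry of the Hilbert transform on $L^2$. This gives
\[
\sin^2\theta(x)-|\varphi'(x)|^2=\frac\nu\pi\int_x^\infty\!\!\int_0^x\frac{u'(t)u'(r)}{t-r}\,dr\,dt\ge0 .
\]
Hence $\int|\varphi'|^2\le\int\varphi'\sin\theta=1-c\le s^2$.

Integrating the identity over $\R^+$ gives the first relation in \eqref{poho}. Therefore $\int\sin^2\theta\le s^2\ell$, and the second relation follows by monotonicity. Integrating over $(0,R)$ and keeping only $t<R$ gives $s^2R\ge\nu u^2(R)/(2\pi)$.
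\end{proof}

\begin{proof}[Proof of Theorem \ref{t:decay}]
Let $\alpha=\nu sc/(2\pi)\le\beta\ell$, and let $X=K\ell$ with a large universal constant $K$. We claim that
\[
b_-\le\theta\le b_+,\qquad b_\pm(x)=\frac\alpha x\pm\beta\Big(\frac Xx\Big)^{3/2}.
\]
Both inequalities are clear for $x\le X$, and all three functions vanish at infinity. So if one inequality fails, its largest violation $\eps>0$ occurs at some $x_0>X$.

Put $Z=\beta(X/x_0)^{3/2}$ and $b=b_+(x_0)$. Then $b/x_0\lesssim Z/X$. On $I=[x_0/2,3x_0/2]$ we have $|b_\pm^{(j)}|\lesssim b\,x_0^{-j}$ for $j\le2$. By \eqref{poho}, $\theta^2(x_0)\lesssim\ell/x_0\le1/K$. We write
\[
h(x_0)=\frac{\nu}{2\pi}\Big(\frac{u(x_0)}{x_0}+\pv\!\int_0^\infty\frac{u(x_0)-u(t)}{(x_0-t)^2}\,dt\Big)
\]
and split the integral into three parts.

Suppose first that $\theta\le b_++\eps$, with equality at $x_0$.
\begin{itemize}
\item The range $t>3x_0/2$ contributes a negative amount.
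\item For $t<x_0/2$ we have $u(x_0)-u(t)\le\min\{\beta,b_+(t)\}\le2\beta(X/t)^{1/2}$. This range contributes at most $CZ/X$.
\item On $I$ we have $b_++\eps\le3\theta(x_0)\le\pi/2$. Hence $u\ge\sin(\beta-b_+-\eps)$ there, with equality at $x_0$. By Taylor's formula, $I$ contributes at most $Cb/x_0$.
\end{itemize}
Thus $h(x_0)\le\nu s/(2\pi x_0)+CZ/K$. Also $\theta''(x_0)\le b_+''(x_0)\lesssim Z/K$ and $0\le\cos\varphi\le c+\theta$. So \eqref{EL} yields, at $x_0$,
\[
\theta-\theta^3\le\sin\theta\cos\theta\le\frac{\alpha}{x_0}+\frac{CZ}K+\frac{C\ell\theta}{x_0}.
\]
Here $\theta=\alpha/x_0+Z+\eps$ and $\theta^3\lesssim\ell\theta/x_0\lesssim(Z+\eps)/K$. We obtain $Z+\eps\lesssim(Z+\eps)/K$, which is impossible for large $K$.

Suppose next that $\theta\ge b_--\eps$, with equality at $x_0$. Then $\theta(x_0)\le b$ and $u(x_0)\ge s-b$.
\begin{itemize}
\item The range $t<x_0/2$ contributes a positive amount.
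\item The range $t>3x_0/2$ contributes at least $-Cb/x_0$.
\item On $I$, concavity of the sine gives $u(t)-u(x_0)\le\cos\varphi(x_0)\,(b_-(x_0)-b_-(t))$. So $I$ also contributes at least $-Cb/x_0$.
\end{itemize}
Thus $h(x_0)\ge\nu s/(2\pi x_0)-CZ/K$. Since $c\le\cos\varphi\le1$ and $\theta''(x_0)\ge b_-''(x_0)$, equation \eqref{EL} gives
\[
\frac\alpha{x_0}-Z-\eps=\theta(x_0)\ge\sin\theta(x_0)\cos\theta(x_0)\ge\frac\alpha{x_0}-\frac{CZ}K .
\]
This is again impossible for large $K$, and \eqref{decay} is proved.

Now let $\beta=\pi/2$, and allow constants to depend on $\nu$. Then $\theta=O(x^{-3/2})$ and $0\le u'\le\sin^2\theta=O(x^{-3})$. Also $u'\in H^1(\R^+)$, so $u'$ is $\frac12$-H\"older continuous.

Consider the last integral in \eqref{Lam} for large $x$. The range $t<x/2$ gives $1/x+O(x^{-2})$. The range $|t-x|<x^{-6}$ gives $O(x^{-3})$ by H\"older continuity. The rest gives $O(x^{-3}\ln x)$. Since $\cos\varphi=\sin\theta$, equation \eqref{EL} becomes
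\[
\theta''=\Big(1-\frac{\nu}{2\pi x}+O(x^{-2})\Big)\theta .
\]
By the Liouville--Green theorem \cite[Chapter 6]{Olver}, a linear equation of this form has a basis of solutions $x^{\pm\nu/(4\pi)}e^{\mp x}(1+o(1))$. As $\theta$ is positive and bounded, the claim follows.
\end{proof}

We will often use the following consequence of \eqref{decay} and $\theta\le\beta$:
\begin{equation}\label{thb}
\theta(x)\lesssim\frac{s\ell}{\ell+x}.
\end{equation}

\section{Proof of Theorem \ref{t:2d}(i)}

Let $\m=\m_*+\w\in\mathcal A_p$ and $\rho=\nabla\cdot\w$. In vector form, \eqref{EL} reads
\[
-\m_*''+(\e^\perp\cdot\m_*)\e^\perp+(h,0)=\lambda\m_*,\qquad \lambda=|\varphi'|^2+\sin^2\theta+hu=\frac{s\sin\theta-v''}{v}.
\]
We test this with $\w$ and use $2\m_*\cdot\w=-|\w|^2$. Then \eqref{E2} becomes
\begin{equation}\label{quad}
2\E(\m)=\cL(\w)+\frac\nu2\|\rho\|^2_{-1/2},\qquad \cL(\w)=\int_\Omega\big(|\nabla\w|^2+(\e^\perp\cdot\w)^2-\lambda|\w|^2\big).
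\end{equation}
If $\beta<\pi/2$, or if $\w$ has compact support, an integration by parts gives
\begin{equation}\label{Lv}
\cL(\w)=\int_\Omega\Big(|\partial_y\w|^2+\Big|\partial_x\w-\frac{v'}v\w\Big|^2+(\e^\perp\cdot\w)^2-\frac{s\sin\theta}{v}|\w|^2\Big).
\end{equation}
The difficulty is that $\lambda\sim\nu s^2/(2\pi x)$ is not integrable at infinity. This term favors large reversed domains, and the stray field must compensate for it with the exact constant.

Let $\n=\m_*^\perp$ and write
\[
\w=-\chi\m_*+\sigma\n,\qquad \chi=\tfrac12|\w|^2,\qquad \sigma^2=\chi(2-\chi).
\]
The {\em reversed domain} $D=\{\chi>1\}\subset\Omega$ has finite measure, and
\begin{equation}\label{g}
|\chi-2\cdot\one_D|\le\sigma^2,\qquad \w=-2\cdot\one_D\,\e+\mathbf g,\qquad |\mathbf g|\le2|\sigma|+2\theta\one_D .
\end{equation}
We measure the boundary of $D$ by
\[
P(\mathbf z)=\int_\Sigma|\one_D(\cdot+\mathbf z)-\one_D|,\qquad \Pi=\sup\{P(\mathbf z):|z_1|\le\ell,\ |z_2|\le\ell/s\}.
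\]
The function $P$ is subadditive. Since $D$ does not meet $\{x<0\}$, a telescoping sum gives $|D\cap\{a<x<a+\ell\}|\le P(\ell,0)$ for every $a$. With \eqref{thb}, this yields
\begin{equation}\label{slab}
\int_D\Big(\frac{\ell}{\ell+x}\Big)^{3/2}\lesssim P(\ell,0),\qquad \|\mathbf g\|^2\lesssim\|\sigma\|^2+s^2P(\ell,0).
\end{equation}
Finally, we introduce the screened norm
\[
\|\rho\|_{(\ell)}=\|(\ell^{-2}-\Delta)^{-1/4}\rho\|\le\min\{\|\rho\|_{-1/2},\ell^{1/2}\|\rho\|\}.
\]

\subsection{The stray field at large scales}

\begin{lemma}\label{l:hardy}
For all $\beta$, $\nu$ and $p$,
\[
\|\rho\|_{-1/2}^2\ge\frac{4s^2}{\pi}\int_{D\cap\{x>\ell\}}\frac1x+\frac12\|\rho\|_{(\ell)}^2-\frac C\ell\big(s^2\Pi+s\Pi^{1/2}\|\sigma\|\big).
\]
\end{lemma}

\begin{proof}
{\em Step 1: smoothing $\one_D$.} Fix a smooth probability density $\eta$ with compact support in $(1,2)\times(0,1)$. Set
\[
a(x,y)=\int\eta(\mathbf t)\,\one_D\Big(x-\ell t_1,y-\frac{\ell t_2}s\Big)d\mathbf t,\qquad F(x,y)=\int\eta(\mathbf t)\,a\Big(\frac{xt_1}2,y+\frac{xt_2}s\Big)d\mathbf t .
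\]
Both functions take values in $[0,1]$, are integrable, and vanish for $x\le\ell$.

Write $|\nabla f|_s=|\partial_xf|+|\partial_yf|/s$. By the definition of $\Pi$, we have $\int|a-\one_D|\lesssim\Pi$ and $\int|\nabla a|_s\lesssim\Pi/\ell$. Express $F-a$ as an integral of $\nabla a$ along segments, and differentiate $F$ under the integral sign. The resulting changes of variables have Jacobians in $[\frac12,1]$, so
\[
\int_\Omega\Big(\frac{|F-a|}x+|\nabla F|_s\Big)\lesssim\int_\Omega|\nabla a|_s\lesssim\frac\Pi\ell .
\]
Putting the derivatives on $\eta$ instead gives $|\nabla F|_s\lesssim1/x$. Also $\sup_x\int F\,dy\le\int|\partial_xF|$. Hence
\begin{equation}\label{Fb}
\int_\Omega\Big(\frac{(\one_D-F)^2}{x+\ell}+x|\partial_xF|^2+\frac{x|\partial_yF|^2}{s^2}+\frac{\ell F^2}{x^2}\Big)\lesssim\frac\Pi\ell .
\end{equation}

\smallskip\noindent{\em Step 2: a test potential.} Let $G(x,y)=\int_1^\infty F(tx,y)\,dt/t$. Then $x\partial_xG=-F$, and $G$ is independent of $x$ for $0<x<\ell$. Minkowski's inequality gives $G\in L^2(\Omega)$ and $\int x|\partial_yG|^2\le\int x|\partial_yF|^2$. Therefore
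\begin{equation}\label{Gb}
\int_\Omega(x+\ell)|\partial_yG|^2\lesssim\frac{s^2\Pi}\ell .
\end{equation}
An integration by parts in $x$ gives
\[
\int_\Omega F\partial_yG=-\int_\Omega x\,\partial_xF\,\partial_yG+\int_\Omega F\partial_yF,
\]
and the last integral vanishes by periodicity. Writing $\one_D=(\one_D-F)+F$ and using \eqref{Fb} and \eqref{Gb}, we get
\begin{equation}\label{cross}
\Big|\int_D\partial_yG\Big|\lesssim\frac{s\Pi}{\ell}.
\end{equation}

Let $\zeta(x,y)=-\frac{2s}\pi G(|x|,y)\in H^1(\Sigma)$. By \eqref{Fb} and \eqref{Gb}, $\|\nabla\zeta\|^2\lesssim s^2\Pi/\ell^2$. The quantity $\|\zeta\|_{1/2}^2$ is at most the Dirichlet integral of any extension of $\zeta$ to $\Sigma\times\R^+$. The extension $-\frac{2s}\pi G(\sqrt{x^2+z^2},y)$ gives
\[
\|\zeta\|_{1/2}^2\le\frac{4s^2}\pi\int_\Omega\Big(\frac{F^2}x+x|\partial_yG|^2\Big).
\]
On the other hand, by \eqref{g},
\[
\int_\Sigma\rho\zeta=\frac{4s^2}\pi\int_D\frac Fx-\frac{4sc}\pi\int_D\partial_yG-\int_\Sigma\mathbf g\cdot\nabla\zeta .
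\]

\smallskip\noindent{\em Step 3: duality.} We insert these two relations into
\[
\|\rho\|_{-1/2}^2=2\int\rho\zeta-\|\zeta\|_{1/2}^2+\|\rho-\Lambda\zeta\|_{-1/2}^2\ge2\int\rho\zeta-\|\zeta\|_{1/2}^2+\frac12\|\rho\|_{(\ell)}^2-\ell\|\nabla\zeta\|^2 .
\]
For $x>\ell$ we write $2F\one_D-F^2=\one_D-(\one_D-F)^2$. The lemma now follows from \eqref{slab}--\eqref{cross}.
\end{proof}

\subsection{The cost of a reversed domain}

The next lemma says that a unit field with weakly small divergence is nearly constant on a smaller disc. It is a quantitative form of the flow line argument of \cite{DKO,IO}.

\begin{lemma}\label{l:flow}
Let $\m\in H^1(B_R;\mathbb S^1)$ and $\delta>0$. Suppose that
\[
\Big|\int f\,\nabla\cdot\m\Big|\le\delta\Big(R+\int_{\R^2}|Df|\Big)
\]
for all $f\in BV(\R^2)$ with $|f|\le1$ that vanish outside $B_R$. Then for each $\eps\in(0,\frac1{16}]$ there is $\mathbf d\in\mathbb S^1$ with
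\[
\frac1{|B_{\eps R}|}\int_{B_{\eps R}}|\m-\mathbf d|^2\lesssim\eps+\frac\delta\eps .
\]
\end{lemma}

\begin{proof}
We may take $R=1$ and $\delta$ small. The map $\m$ has an $H^1$ lifting, which we approximate by smooth functions on $\R^2$. After doubling $\delta$, we may therefore assume that $\m$ is a smooth unit field on $\R^2$.

The field $\m^\perp$ has no zeros and hence no closed orbits. By the Poincar\'e--Bendixson theorem, its orbit through the origin leaves the disc in both time directions. Let $\gamma$ be the arc of this orbit between its first hitting points $\mathbf p$ and $\mathbf q$ on $\partial B_1$. It is a simple arc of length $l\ge2$, and $\int_\gamma\m^\perp\cdot d\mathbf r=l$.

For $\mathbf z\in B_1$, let $\gamma_{\mathbf z}$ be the broken line from $\mathbf p$ through $\mathbf z$ to $\mathbf q$. Each of $\gamma$ and $\gamma_{\mathbf z}$ bounds a Jordan domain together with the same arc of $\partial B_1$. Let $f$ be the difference of the indicator functions of these two domains. Then $|f|\le1$ and $\int|Df|\le l+4$. Green's formula and the hypothesis give
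\begin{equation}\label{broken}
\int_{\gamma_{\mathbf z}}\m^\perp\cdot d\mathbf r\ge l-\delta(l+5)\ge2-7\delta .
\end{equation}
Taking $\mathbf z$ on the chord shows that $|\mathbf p-\mathbf q|\ge2-7\delta$. After a rotation, $\mathbf p=(-H,M)$ and $\mathbf q=(H,M)$, with $H\ge\frac12$ and $M^2\le7\delta$.

Now let $\mathbf z=(0,z)$ with $|z|\le4\eps$. The length of $\gamma_{\mathbf z}$ is
\[
2\sqrt{1+z^2-2zM}\le2+C(\eps^2+\delta),
\]
and its unit tangent is within $C(\eps+\sqrt\delta)$ of $(1,0)$. So \eqref{broken} implies
\[
\int_{\gamma_{\mathbf z}}|\m^\perp-(1,0)|^2\lesssim\eps^2+\delta .
\]
The map $(t,z)\mapsto(t,z+(M-z)|t|/H)$ parametrizes these lines. On $|t|\le\eps$, $|z|\le4\eps$ it covers $B_\eps$, with Jacobian at most one. Integrating in $z$ completes the proof.
\end{proof}

\begin{lemma}\label{l:wall}
Let $L=\ln(1+\ell)$ and
\[
N=\|\nabla\w\|^2+\|\sigma\|^2+\ell\|\rho\|_{(\ell)}^2 .
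\]
There is a universal $\beta_0>0$ such that, if $\beta\le\beta_0$ and $s^2L\le1$, then $s^2\Pi\lesssim s\sqrt L\,N$.
\end{lemma}

\begin{proof}
Replacing $p$ by a multiple of $p$ multiplies both sides by the same factor, so we may assume that $p>6\ell$. Let $U$ be the finite energy solution of
\[
-\Delta U+\ell^{-2}U=0\ \text{ in }\Sigma\times\R^+,\qquad -\partial_zU=\rho\ \text{ at }z=0.
\]
By Plancherel's theorem, $N=\int_\Sigma\mathfrak e$, where
\[
\mathfrak e=|\nabla\w|^2+\sigma^2+\ell\int_0^\infty(|\nabla U|^2+\ell^{-2}U^2)\,dz .
\]
Let $\eta_r$ be a standard mollifier supported in $B_r$.

\medskip\noindent{\em Step 1: a local lower bound.} We claim that there are universal $\eps,\delta,\beta_0>0$ with the following property. If $\beta\le\beta_0$, $R\le\ell$, and $D$ occupies a fraction between $\frac18$ and $\frac78$ of a disc $B_{\eps R}$ with arbitrary center, then the concentric disc $B_{3R}$ satisfies
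\begin{equation}\label{local}
\int_{B_{3R}}\mathfrak e\ge\frac{\delta^2R^2}{L}.
\end{equation}

Suppose that \eqref{local} fails. Let $f$ be as in Lemma~\ref{l:flow}, and put $V=R+\int|Df|$, $f_r=\eta_r*f$ and $r_0=R/\ell^2$. The gradient of $f_r$ with respect to $(x,y,r)$ is bounded by $C/r$, and its $L^1(\Sigma)$ norm is at most $CV$. Hence $\tilde f=(1-z/R)_+f_{z+r_0}$ is supported in $\overline{B_{3R}}\times[0,R]$ and satisfies
\[
\int(|\nabla\tilde f|^2+\ell^{-2}\tilde f^2)\lesssim V\ln(1+\ell^2)+R\lesssim VL .
\]
We test the equation for $U$ with $\tilde f$, and use $\|f-f_{r_0}\|^2\lesssim r_0V$ for the remainder. This gives
\[
\Big|\int f\rho\Big|\lesssim(VL)^{1/2}\frac{\delta R}{(L\ell)^{1/2}}+(r_0V)^{1/2}\frac{\delta R}{L^{1/2}}\lesssim\delta V .
\]
Since $|\m_*-\e|\le\beta$ on $\Sigma$, we also have $|\int f\,\nabla\cdot\m_*|\le\beta V$. So Lemma~\ref{l:flow} applies to $\m$, with $C(\delta+\beta)$ in place of $\delta$.

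By \eqref{g} and $\m\cdot\m_*=1-\chi$,
\[
|1-2\cdot\one_D-\mathbf d\cdot\e|\le|\sigma|+|\m-\mathbf d|+\beta .
\]
The variance of $1-2\cdot\one_D$ on $B_{\eps R}$ is at least $\frac7{16}$. Hence
\[
\frac7{16}\lesssim\eps+\frac{\delta+\beta}{\eps}+\frac{\delta^2}{\eps^2}.
\]
This is false if we choose first $\eps$, and then $\delta$ and $\beta_0$, small enough. The claim follows.

\medskip\noindent{\em Step 2: short translations.} We call $D$ and $\Sigma\setminus D$ the two phases. Let $Y$ be the set of points $\mathbf r$ such that the phase not containing $\mathbf r$ occupies at least $\frac18$ of $B_{\eps\ell}(\mathbf r)$. By Lebesgue's density theorem and continuity in the radius, for a.e.\ $\mathbf r\in Y$ there is $R\le\ell$ for which that phase occupies exactly $\frac18$ of $B_{\eps R}(\mathbf r)$. Vitali's covering lemma, applied to the discs $B_{3R}(\mathbf r)$, and \eqref{local} give $|Y|\lesssim LN$.

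Suppose that $\mathbf r$ and $\mathbf r'$ lie in different phases and $|\mathbf r-\mathbf r'|\le\eps\ell/2$. One phase fills at least half of $B_{\eps\ell/2}(\mathbf r)$, and this disc lies in $B_{\eps\ell}(\mathbf r)\cap B_{\eps\ell}(\mathbf r')$. So $\mathbf r\in Y$ or $\mathbf r'\in Y$. Thus $P(\mathbf z)\le2|Y|$ for $|\mathbf z|\le\eps\ell/2$. By subadditivity,
\begin{equation}\label{short}
P(\mathbf z)\lesssim LN\qquad\text{for }|\mathbf z|\le\ell .
\end{equation}

\medskip\noindent{\em Step 3: translations along the easy axis.} Let $a=\eta_\ell*\one_D$. By \eqref{short}, $\|a-\one_D\|^2\lesssim LN$. By \eqref{slab}, \eqref{short} and $s^2L\le1$, we have $\|\mathbf g\|^2\lesssim N$. Since $2\,\e\cdot\nabla a=\eta_\ell*(\nabla\cdot\mathbf g-\rho)$,
\[
\ell^2\|\e\cdot\nabla a\|^2\lesssim\|\mathbf g\|^2+\ell\|\rho\|_{(\ell)}^2\lesssim N .
\]
Consequently, for $|t|\le\ell\sqrt L$,
\[
P(t\e)=\|\one_D(\cdot+t\e)-\one_D\|^2\lesssim\|a-\one_D\|^2+t^2\|\e\cdot\nabla a\|^2\lesssim LN .
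\]
Every $\mathbf z$ in the definition of $\Pi$ has the form $t\e+(t',0)$ with $|t|\lesssim\ell/s$ and $|t'|\lesssim\ell$. Subadditivity now gives $\Pi\lesssim LN/(s\sqrt L)$.
\end{proof}

\subsection{The local terms for small $\nu$}

\begin{lemma}\label{l:small}
There is a universal $\nu_1\in(0,1]$ such that for $\nu\le\nu_1$ and all $\beta\in(0,\pi/2]$,
\[
\cL(\w)+\frac{\nu s^2}{2\pi}\int_{\{x>\ell\}}\frac{|\w|^2}x\ge C^{-1}\big(\|\nabla\w\|^2+\|\sigma\|^2\big).
\]
\end{lemma}

\begin{proof}
Let $\theta_0$ solve $\theta_0'=-\sin\theta_0$ with $\theta_0(0)=\beta$. Then
\[
S:=\sin\theta_0=\operatorname{sech}(x+x_0),\qquad T:=\cos\theta_0=\tanh(x+x_0)
\]
for some $x_0\ge0$.

\medskip\noindent{\em Step 1.} We show that
\begin{equation}\label{rem}
r:=\lambda-2S^2-\frac{\nu s^2}{2\pi x}\one_{\{x>\ell\}}\longrightarrow0\quad\text{in }L^1(\R^+)\text{ as }\nu\to0,\text{ uniformly in }\beta .
\end{equation}
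By Lemma~\ref{l:first},
\[
\int(\theta'+\sin\theta)^2\le\int\big(\sin^2\theta-|\varphi'|^2\big)\le\nu .
\]
Gr\"onwall's inequality then gives $\theta\to\theta_0$ locally uniformly. Together with \eqref{thb}, this shows that $|\varphi'|^2+\sin^2\theta-2S^2\to0$ in $L^1$. All of this is uniform in $\beta$.

It remains to bound $u\Lambda u-\one_{\{x>\ell\}}s^2/(\pi x)$ in $L^1$. We have $\|\Lambda u\|_{L^2}\le1$ and $0\le s-u\le\theta\lesssim1/(1+x)$. So it suffices to bound $\Lambda u-s/(\pi x)$ in $L^1(1,\infty)$.

For $x\in[R,2R]$ with $R\ge1$, split the last integral in \eqref{Lam} at $t=R/2$. The lower part equals $s/x+O(R^{-2}\ln(2R))$. The upper part is a multiple of the Hilbert transform of $u'\one_{(R/2,\infty)}$. Since $u'\le\theta$, this function has $L^2$ norm at most $\theta(R/2)\lesssim1/R$. So the upper part has $L^1(R,2R)$ norm $O(R^{-1/2})$. Summing over dyadic $R$ proves \eqref{rem}.

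\medskip\noindent{\em Step 2.} Fix $y$ such that $\w(\cdot,y)\in H_0^1(\R^+)$, and put $a=\e\cdot\w$ and $b=\e^\perp\cdot\w$. Since $T''=-2S^2T$ and $S''=(1-2S^2)S$,
\[
Q:=\int_0^\infty\big(|\w'|^2+b^2-2S^2|\w|^2\big)=\int_0^\infty\Big(T^2\Big|\Big(\frac aT\Big)'\Big|^2+S^2\Big|\Big(\frac bS\Big)'\Big|^2\Big).
\]
As $S$ decreases and $b(0)=0$, we have $b^2(x)\le xQ$. The part of $Q$ involving $b$ then gives $\|b\|^2_{H^1}\le Q+2\int S^2b^2\lesssim Q$.

The constraint $|\m|=1$ reads $a(a+2\cos\theta)=-b(b-2\sin\theta)$. Hence $|a(a+2)|\lesssim|b|+\theta^2|a|$. Let $X\ge1$ and $M=\sup_{x\ge X}|a|$. We have $a(\infty)=0$, and $|\int_0^t|\tau(\tau+2)|\,d\tau|\ge t^2/3$ for $|t|\le2$. Using also $a'=T(a/T)'+S^2a/T$, we find
\[
M^2\lesssim\int_X^\infty\big(|a'|^2+a^2(a+2)^2\big)\lesssim Q+M^2\int_X^\infty(S^4+\theta^4).
\]
For a large universal $X$ this gives $M^2\lesssim Q$. As $T$ increases, $|a(x)|\le M+\sqrt{XQ}$ for $x\le X$. Thus $\sup|\w|^2\lesssim Q$.

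Finally, $\sigma=b\cos\theta+a\sin\theta$. By the definition of $Q$ and \eqref{thb}, we conclude that
\[
\sup|\w|^2+\int_0^\infty(|\w'|^2+\sigma^2)\lesssim Q .
\]
For small $\nu$, \eqref{rem} gives $\int|r||\w|^2\le Q/2$. Integrating over $y$ proves the lemma.
\end{proof}

\subsection{Conclusion}

By \eqref{g},
\begin{equation}\label{w2}
|\w|^2\le4\cdot\one_D+2\sigma^2.
\end{equation}

Suppose first that $\nu\le\nu_1$. Since $\one_D=\frac14|\w|^2+O(\sigma^2)$, we have $P(\mathbf z)\lesssim|\mathbf z|^2\|\nabla\w\|^2+\|\sigma\|^2$. Hence $s^2\Pi\lesssim\|\nabla\w\|^2+\|\sigma\|^2$. We insert Lemmas~\ref{l:hardy} and \ref{l:small} into \eqref{quad} and use \eqref{w2}. The integrals of $1/x$ over $D$ cancel, and we get
\[
2\E(\m)\ge(C^{-1}-C\nu)\big(\|\nabla\w\|^2+\|\sigma\|^2\big).
\]
This proves the assertion for all $\beta$ when $\nu\le\nu_0$, with a universal $\nu_0>0$.

Suppose now that $\nu>\nu_0$ and that $\kappa$ is small. Then $\beta^2\lesssim s^2L\lesssim\kappa$, so Lemma~\ref{l:wall} applies. In \eqref{Lv} we have
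\[
v\ge c,\qquad \Big|\frac{v'}v\Big|\le\theta\tan\beta\le\theta,\qquad \e^\perp\cdot\w=\sigma\cos\theta+\chi\sin\theta,\qquad \chi^2\le|\w|^2 .
\]
Therefore
\[
\cL(\w)\ge\frac12\|\nabla\w\|^2+\frac{c^2}2\|\sigma\|^2-\int_\Omega\Big(\frac{s\theta}c+2\theta^2\Big)|\w|^2 .
\]
By \eqref{decay} and \eqref{thb},
\[
\frac{s\theta}c+2\theta^2\le\frac{\nu s^2}{2\pi x}\one_{\{x>\ell\}}+Cs^2\Big(\frac\ell{\ell+x}\Big)^{3/2}.
\]
Using \eqref{w2}, \eqref{slab} and the smallness of $\beta$, we obtain
\[
\cL(\w)\ge\frac12\|\nabla\w\|^2+\frac14\|\sigma\|^2-\frac{2\nu s^2}\pi\int_{D\cap\{x>\ell\}}\frac1x-Cs^2\Pi .
\]
The integral again cancels against the one in Lemma~\ref{l:hardy}. Since $\ell\lesssim\nu$, Lemma~\ref{l:wall} gives
\[
2\E(\m)\ge C^{-1}N-C\big(s^2\Pi+s\Pi^{1/2}\|\sigma\|\big)\ge(C^{-1}-C\kappa^{1/4})N .
\]
This completes the proof for a small enough universal $\kappa_0$. \qed

\section{Proof of Theorem \ref{t:2d}(ii)}

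We replace $\m_*$ by an explicit profile and then insert a periodic row of reversed needles along the easy axis. Note that $\nu\to\infty$ as $\kappa\to\infty$.

\medskip\noindent{\em Step 1: the background.} Let $\bar\varphi=\beta\min\{x/\nu,1\}$ for $x>0$, with corresponding $\bar\theta,\bar u,\bar\m$, and let $\bar h=\frac\nu2\Lambda\bar u$. By scaling, $J(\bar u)\lesssim s^2$. By \eqref{thb},
\[
\int_0^\infty\frac{\bar u^2-u^2}x\,dx\le\int_0^\nu\frac{\bar u^2}x\,dx+2s\int_\nu^\infty\frac\theta x\,dx\lesssim s^2 .
\]
So $E_\beta(\bar\theta)-E_\beta(\theta_*)\lesssim\nu s^2$. By \eqref{Lam}, $\nu s/(2\pi x)\le\bar h\le\nu s/(\pi x)$ for $x\ge2\nu$.

For the rest of this section we measure lengths in units of $\nu$, and $\w$ denotes $\m-\bar\m$. In these units we choose the period
\[
p=\frac1{sc}\quad\text{if }\beta\le\frac\pi4,\qquad p=\frac1s\quad\text{if }\beta>\frac\pi4 .
\]
If $\w$ is supported in $\{x>2\}$, where $\bar\m=\e$, then \eqref{E2} gives
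\begin{equation}\label{resc}
\frac{\E(\m)}{\nu^2}\le Cs+\frac{\|\nabla\w\|^2}{2\nu^2}+\frac12\|\e^\perp\cdot\w\|^2+\int\bar hw_1+\frac14\|\nabla\cdot\w\|_{-1/2}^2 .
\end{equation}
Here $s/(2\pi x)\le\bar h\le s/(\pi x)$ for $x>2$.

\medskip\noindent{\em Step 2: the needles.} Let $d_0\le\frac1{10}$ and $K\ge10$ be constants to be chosen, and set $\eps=\nu^{-1/30}$ and $\delta=\eps^{14}$. We write $o(s)$ for terms whose ratio to $s$ tends to zero as $\kappa\to\infty$ with $d_0$ and $K$ fixed. To check such bounds, recall that $s^{-2}=\ln(1+\nu)/\kappa$.

We use the orthogonal coordinates $\xi=\e\cdot\mathbf r$ and $t=\e^\perp\cdot\mathbf r$, so that $x=s\xi+ct$. Let $W(\tau)=\int_{-\infty}^\tau(1-|\tau'-1|)_+\,d\tau'$. The half-width of a needle is
\[
d(\xi)=d_0W(s\xi-3)\,W(K-s\xi).
\]
It is positive for $3<s\xi<K$ and equals $d_0$ for $5\le s\xi\le K-2$. It satisfies $|d'|^2\le2s^2d$ and $|d''|\le s^2$. We call the parts $3<s\xi<5$ and $K-2<s\xi<K$ the near end and the far end.

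Define
\[
\Phi(\Gamma,Z)=\min\Big\{1,\frac{\ln_+(1/r)}{\ln(1/\eps)}\Big\},\qquad r^2=(|\Gamma|-1)^2+Z^2 .
\]
Then
\begin{equation}\label{Phi}
\int_{\R^2}(|\nabla\Phi|^2+\Phi^2)+\int_\R\Phi^2(\Gamma,0)\,d\Gamma\lesssim\frac1{\ln\nu}.
\end{equation}
Let $\omega_0(\Gamma)=\frac\pi2\Phi(\Gamma,0)$ for $|\Gamma|\ge1$, and $\omega_0(\Gamma)=\pi-\frac\pi2\Phi(\Gamma,0)$ for $|\Gamma|\le1$. This function is supported in $[-2,2]$ and has Lipschitz constant at most $C/\eps$. Fix $f\in C_c^\infty(-3,3)$ with $f(\Gamma)=\Gamma$ on $[-2,2]$. Where $d>0$, put
\[
\Gamma=\frac t{d(\xi)},\qquad \omega=\omega_0(\Gamma),\qquad \gamma=d'(\xi)f(\Gamma),\qquad \vartheta=\arctan\gamma,
\]
and let $\omega=\gamma=\vartheta=0$ elsewhere.

The supports of these functions lie in $\{x>2,\ |t|\le3d_0\}$. Translation by $(0,p)$ shifts $t$ by $-sp\le-1$, so the translates of the supports are disjoint, and we regard the functions as defined on $\Sigma$.

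Let $\m^0$ be the field with angle $\bar\varphi+\vartheta+\omega$, and $\w^0=\m^0-\bar\m$. In $\{x>2\}$,
\[
\m^0=\cos\omega\,\boldsymbol\tau+\sin\omega\,\boldsymbol\tau^\perp,\qquad \boldsymbol\tau=\cos\vartheta\,\e+\sin\vartheta\,\e^\perp .
\]
The tilt $\vartheta$ is chosen so that $\boldsymbol\tau\cdot\nabla\omega=0$. The field $\m^0$ is singular at the two tips of the needle. Our competitor $\m=\bar\m+\w$ is obtained from it by replacing $\omega$ with $\min\{1,d/\delta\}\,\omega$.

\medskip\noindent{\em Step 3: the local terms.} The modified $\omega$ has Lipschitz constant at most $C/(\eps\delta)$, and its support has area at most $CK/s$. Also $|\nabla\gamma|\lesssim|d'|/d+s^2$, which gives $\|\nabla\vartheta\|^2\lesssim s$. So $\m$ is admissible, and
\[
\nu^{-2}\|\nabla\w\|^2\lesssim\frac K{s\nu}=o(s).
\]
By \eqref{Phi},
\[
\|\e^\perp\cdot\w\|^2\lesssim\|\vartheta\|^2+\|\sin\omega\|^2+\frac\delta s\le Cs+o(s).
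\]
Next, $w_1=s\,\e\cdot\w+c\,\e^\perp\cdot\w$ and $\int_{\{x>2\}}\bar h^2\lesssim s$. We have $\e\cdot\w\le0$ everywhere. On the set $\{5\le s\xi\le K-2,\ |t|\le d_0\}$ we have $\e\cdot\w\le-1$ and $x\le2s\xi$. Hence
\begin{equation}\label{gain}
\int\bar hw_1\le-\frac{d_0s}{2\pi}\ln\frac{K-2}5+Cs+o(s).
\end{equation}

\medskip\noindent{\em Step 4: the stray field.} The difference $\w-\w^0$ is supported in $\{d\le\delta,\ |t|\le2d\}$, and its gradient is at most $C/(\eps d)$ there. Since $d$ vanishes quadratically in $s\xi$ at the tips,
\[
\|\w-\w^0\|_{W^{1,4/3}}^{4/3}\le\frac{C(d_0)\,\eps^{-4/3}\delta^{1/6}}s=\frac{C(d_0)\,\eps}s .
\]
The embedding $W^{1,4/3}\subset H^{1/2}$ gives $\|\nabla\cdot(\w-\w^0)\|^2_{-1/2}=o(s)$. It remains to estimate
\[
\nabla\cdot\w^0=\nabla\cdot(\sin\omega\,\boldsymbol\tau^\perp)+\rho_0,\qquad \rho_0=\cos\omega\,\nabla\cdot\boldsymbol\tau .
\]

For the first term, extend $\sin\omega\,\boldsymbol\tau^\perp$ to $z>0$ by $\sin\big(\frac\pi2\Phi(t/d,z/d)\big)\boldsymbol\tau^\perp$. The gradient of this extension is at most $C(|\nabla\Phi|+\Phi)/d$. By \eqref{Phi},
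\[
\|\nabla\cdot(\sin\omega\,\boldsymbol\tau^\perp)\|_{-1/2}^2\le\|\sin\omega\,\boldsymbol\tau^\perp\|_{1/2}^2\lesssim\frac{K}{s\ln\nu}=o(s).
\]

The charge $\rho_0$ is supported at the two ends. We have $\nabla\cdot\boldsymbol\tau=(1+\gamma^2)^{-3/2}(\partial_t\gamma-\gamma\partial_\xi\gamma)$. So the bounds on $d'$ and $d''$ give
\[
\rho_0=\rho_1+\rho_2,\qquad \rho_1=\frac{d'}df'(\Gamma)\cos\omega_0(\Gamma),\qquad \|\rho_1\|^2\lesssim s,\qquad |\rho_2|\lesssim s^3,\qquad \|\rho_2\|^2\lesssim s^5 .
\]
Let $\mu=\int_\R(\cos\omega_0-1)\,d\Gamma\in[-8,0]$. Since $f'=1$ on the support of $\omega_0$, a single needle satisfies
\begin{equation}\label{slice}
\int\rho_1\,dt=\mu d'(\xi).
\end{equation}
So $\rho_1$ has total charge $\mu d_0$ at the near end and $-\mu d_0$ at the far end. The divergence theorem shows that the same holds for $\rho_0=\nabla\cdot(\cos\omega\,\boldsymbol\tau-\e)$. Thus $\rho_2$ has zero integral over each end.

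We use two elementary estimates. Let $k\in L^2(\Sigma)$ have zero integral and be supported in a strip $\{a\le x\le a+4\}$. If $k=\nabla\cdot\mathbf F$, then $\|k\|^2_{-1/2}\le\|k\|\|\mathbf F\|$.
\begin{enumerate}
\item[(a)] We always have $\|k\|^2_{-1/2}\lesssim p\|k\|^2$. To construct $\mathbf F$, integrate the $y$-average of $k$ in $x$, and integrate the remainder in $y$.
\item[(b)] If $\beta\le\pi/4$ and $k$ has zero integral on every line parallel to $\e^\perp$, then $\|k\|^2_{-1/2}\lesssim\|k\|^2$. To construct $\mathbf F$, integrate $k$ along these lines.
\end{enumerate}

Applying (a) at each end gives $\|\rho_2\|_{-1/2}^2\lesssim s^4$. Let $q=\mu d_0/p$. Let $k$ be the part of $\rho_1$ at the near end minus $q\one_{\{2<x<3\}}$. Then $k$ has zero integral and $\|k\|^2\lesssim s$.

If $\beta>\pi/4$, then $p\le\sqrt2$, and (a) gives $\|k\|_{-1/2}^2\lesssim s$. If $\beta\le\pi/4$, translation by $(0,p)$ shifts $\xi$ by $1/s$. The integer translates of the hat function $W'$ add up to one. So by \eqref{slice}, the integral of $k$ along any line parallel to $\e^\perp$ equals $\mu d_0s-q/c=0$. Now (b) gives $\|k\|_{-1/2}^2\lesssim s$.

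The far end is treated in the same way, with $-q\one_{\{K<x<K+1\}}$ in place of $q\one_{\{2<x<3\}}$. What is left is one-dimensional, and its Fourier transform gives
\[
\big\|q\big(\one_{\{2<x<3\}}-\one_{\{K<x<K+1\}}\big)\big\|_{-1/2}^2\lesssim pq^2\ln K\lesssim d_0^2s\ln K .
\]

\medskip\noindent{\em Step 5: choice of constants.} Inserting these estimates into \eqref{resc}, we obtain
\[
\frac{\E(\m)}{\nu^2s}\le C+Cd_0^2\ln K-\frac{d_0}{2\pi}\ln\frac{K-2}5+o(1),
\]
with $C$ independent of $d_0$ and $K$. The right side is negative if we choose first $d_0$ small, then $K$ large, and finally $\kappa$ large. In the original units the period is $\nu p\in[\nu/s,\sqrt2\,\nu/s]$. \qed

\section{Proof of Theorem \ref{t:lin}}\label{s:lin}

Let $\w=\psi\n$. By \eqref{quad} and \eqref{Lv},
\[
\delta^2\E(\psi)=\int_\Omega\Big(|\partial_y\w|^2+\Big|\partial_x\w-\frac{v'}v\w\Big|^2+V\psi^2\Big)+\frac\nu2\|\nabla\cdot\w\|_{-1/2}^2,\qquad V=\cos^2\theta-\frac{s\sin\theta}{v}.
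\]
Since $c=\cos(\theta+\varphi)\le v\cos\theta$, we have $V\ge\cos(\beta+\theta)/v$. This is positive in $\R^+$ if $\beta\le\pi/4$, which proves the first assertion.

Let $\beta>\pi/4$ and $X=\eps\nu$. By \eqref{poho}, $u^2\le4\pi\eps$ on $(0,2X)$. So we can fix $\eps>0$, depending only on $\beta$, such that $v\ge\frac12$ and $V\le\frac12\cos2\beta<0$ there. Fix $0\ne a\in C_c^\infty(1,2)$, let $k=\nu^{-1/2}$ and $p=2\pi/k$, and take
\[
\psi=\frac{a(x/X)}{v(x)}\cos\big(k(y+Y(x))\big),\qquad Y'=\tan\varphi .
\]
Then $\nabla\cdot\w=X^{-1}a'(x/X)\cos(k(y+Y))$. This function contains only the frequencies $\pm k$ in $y$, so
\[
\|\nabla\cdot\w\|_{-1/2}^2\le\frac{\|\nabla\cdot\w\|^2}k\lesssim\frac p{kX}.
\]
Using $\int|\varphi'|^2\le1$, we obtain
\[
\frac{\delta^2\E(\psi)}p\le-\frac{|\cos2\beta|\,X}C+C\Big(k^2X+\frac1X+1+\frac\nu{kX}\Big).
\]
The first term is of order $\nu$ and the others are $O(\sqrt\nu)$. So the right side is negative for large $\nu$. \qed

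\section{Discussion}\label{s:disc}

Theorems~\ref{t:2d} and \ref{t:lin} show that the one-dimensional wall can fail in two ways. For $\beta>\pi/4$ and large $\nu$, it is unstable to small modulations along the edge. For $\beta\le\pi/4$ and large $\nu$, its second variation is positive, yet a configuration with reversed domains has lower energy. Theorem~\ref{t:uniq} also shows that the winding profiles computed in \cite{LMS} cannot be global minimizers.

We have located the loss of two-dimensional minimality only up to the constants $\kappa_0$ and $\kappa_1$, which we have not computed. We do not know whether, for fixed $\beta$, the values of $\nu$ for which $\m_*$ is minimal form an interval. Nor do we claim that the needle pattern is optimal. The structure of the two-dimensional minimizers for $\kappa\ge\kappa_1$ remains open.

\end{document}
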